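# Degenerate and quantum isomeric Heisenberg actions are equivalent to isomeric Kac–Moody actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan and Savage showed that a degenerate isomeric Heisenberg action on a locally finite Abelian supercategory gives an isomeric Kac–Moody action, under a hypothesis on supercenters. We remove that hypothesis, prove the converse, and extend both directions to affine Hecke–Clifford superalgebras for every parameter and every central charge. The category need only be Hom-finite and Karoubian. We also compute the Kac–Moody leftward cups from the Heisenberg ones.

## 1. Introduction

**Previous results.** Brundan, Savage and Webster proved that Heisenberg categorifications are the same as nilpotent Kac–Moody categorifications of type A [BSW1], and later compared the second adjunctions [BSW2]. An analogue for the affine Brauer category appears in [GRS, BSW3].

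In the isomeric setting, Kang, Kashiwara and Tsuchioka [KKT] identified completions of affine Sergeev superalgebras, and of affine Hecke–Clifford superalgebras with $q^4\ne1$, with completions of quiver Hecke–Clifford superalgebras. The best categorical result I know is the following.

> **[BS, Theorem 6.11].** Let a locally finite Abelian supercategory carry a degenerate isomeric Heisenberg action with functors $P,Q$. Assume (IH4): the category is generated, under $P$ and $Q$, by objects whose endomorphism superalgebras have purely even supercenter. Then the eigenfunctors of $P$ and $Q$ define an isomeric Kac–Moody categorification.

**What is new.** Theorem 2.1 improves this in five ways.

1. It removes (IH4), described as a compromise in [BS, §3.5]. Odd bubbles may be nonzero, and they vanish on one side exactly when they vanish on the other.
2. It proves the converse.
3. It covers the quantum case for every central charge and every $q$, including $q^2=-1$. This brings in the types $C_\ell^{(1)}$ and $D_\ell^{(2)}$. The quantum case was left open in [BS], a definition being available only for central charge zero [S].
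4. The category need not be Abelian.
5. When the odd bubbles vanish, it gives a formula for the leftward cups, which [BS, Remark 6.12] notes is missing.

I do not prove a basis theorem for the quantum monoidal category, or treat the passage to super Kac–Moody 2-categories announced in [BS].

**Method.** We attach to each object a lattice in a space of adeles. Each inversion relation splits into a regularity condition and a complementarity condition on this lattice. The first is local and independent of coordinates. The second reduces to a degree count, by a rank-one form of Birkhoff factorization.

Reading weights from a bubble generating function is an idea of [BSW1, BS]. Regularity is modelled on the conditions (S1), (S2) for bow varieties [NT]. The only outside result used in the proof is the PBW theorem quoted in §3.

## 2. Definitions and the theorem

Let $\Bbbk$ be algebraically closed of characteristic not $2$. We use the sign conventions of [BE]. Throughout, $\mathcal R$ is a $\Bbbk$-linear $\Pi$-supercategory with finite-dimensional Hom spaces, whose underlying category is additive and idempotent complete. Hom spaces include both parities. Adjunctions have even unit and counit.

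Tensor factors are numbered from the left, so $a_1=aP$ and $a_2=Pa$ on $P^2$. For $f$ in a tensor square, $f_{rs}$ is its image under $a\otimes b\mapsto a_rb_s$.

### Heisenberg actions

Fix $z\in\Bbbk$ and use the following notation.

| | $z=0$ | $z\ne0$ |
|---|---|---|
| $Y$ | $\Bbbk$ | $\Bbbk^\times$ |
| $\iota x$ | $-x$ | $x^{-1}$ |
| $w(x)$ | $x^2$ | $x+x^{-1}$ |
| $A(x_1,x_2)$ | $1/(x_1-x_2)$ | $zx_2/(x_2-x_1)$ |
| $F(w_1,w_2)$ | $(w_1-w_2)^2-2(w_1+w_2)$ | $(w_1-w_2)^2-z^2(w_1w_2-4)$ |

Let $C=\Bbbk\oplus\Bbbk c$, with $c$ odd and $c^2=-1$. Let $D=\Bbbk[Y]\oplus\Bbbk[Y]c$, with $cx=(\iota x)c$, and put $D_n=D^{\otimes n}$.

The superalgebra $H_n$ is generated by $D_n$ and even elements $\tau_1,\dots,\tau_{n-1}$. These satisfy the braid relations, and $\tau_r$ commutes with the factors other than $r,r+1$. On two adjacent factors,
$$\tau^2=z\tau+1,\qquad \tau c_1=c_2\tau,\qquad \tau c_2-c_1\tau=z(c_2-c_1),$$
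$$(\tau x_1-x_2\tau,\ \tau x_2-x_1\tau)=\begin{cases}(1-c_1c_2,\ -1-c_1c_2)&z=0,\\ \big(z(c_1c_2x_1-x_2),\ z(1+c_1c_2)x_2\big)&z\neq0.\end{cases}$$
For $z=0$ this is the affine Sergeev superalgebra. For $z=q-q^{-1}\ne0$ it is the affine Hecke–Clifford superalgebra.

A *Heisenberg datum* is an adjoint pair $(P,Q)$ of endofunctors of $\mathcal R$, with unit $\eta$ and counit $\epsilon$, together with supernatural transformations $x,c,\tau$ that define actions of all $H_n$ on $P^n$. Put
$$\sigma=QP\epsilon\circ Q\tau Q\circ\eta PQ:PQ\to QP.$$
For $\kappa\in\mathbb Z$, with indices $0\le r<|\kappa|$ and $s\in\{0,1\}$, put
$$M_\kappa=\begin{cases}\big(\sigma,\ Q(x^rc^s)\circ\eta\big):PQ\oplus(\mathrm{id}\oplus\Pi)^{\oplus|\kappa|}\to QP&\kappa\le0,\\ \big(\sigma,\ \epsilon\circ(c^sx^{r+\delta})Q\big)^{T}:PQ\to QP\oplus(\mathrm{id}\oplus\Pi)^{\oplus\kappa}&\kappa\ge0.\end{cases}$$
Here $\delta=0$ if $z=0$, and $\delta=1$ otherwise. The datum is a *Heisenberg action of central charge $\kappa$* if $M_\kappa$ is invertible. For $z=0$ these are the axioms (IH1)–(IH3) of [BS].

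### The Cartan datum

The next table defines a curve $\Gamma$, a shift $\mu\mapsto\mu^+$ with inverse $\mu\mapsto\mu^-$, an involution $*$, a function $\omega$, and a local coordinate $t_\nu$ at each point $\nu$.

| | $z=0$ | $z=q-q^{-1}$, $q^4\ne1$ | $z^2=-4$ |
|---|---|---|---|
| $\Gamma$ | $\Bbbk$ | $\Bbbk^\times$ | $\Bbbk\times\{\pm1\}$ |
| shift | $\mu+1$ | $q^2\mu$ | $(\mu+1,-\varepsilon)$ |
| $*$ | $-\mu$ | $\mu^{-1}$ | $(-\mu,-\varepsilon)$ |
| $\omega$ | $\mu^2-\frac14$ | $2\frac{\mu+\mu^{-1}}{q+q^{-1}}$ | $4\varepsilon\mu$ |
| $t_\nu$ | $\mu-\nu$ | $\frac{\mu-\nu}{\mu+\nu}$ | $\mu-\nu$ |

In each case $\omega:\Gamma\to\Bbbk$ is the quotient by $*$, we have $\mu^+\ne\mu^-$ and $(\mu^+)^*=(\mu^*)^-$, and
$$F(w,\omega(\mu))=(w-\omega(\mu^+))(w-\omega(\mu^-)),\qquad t_{\nu^\pm}(\mu^\pm)=t_\nu(\mu)=-t_{\nu^*}(\mu^*).\tag{2.1}$$

Each shift orbit is a line or a cycle. If $*$ exchanges two orbits, choose one of them. If $*$ reflects an orbit, choose a segment that is a fundamental domain. Let $I$ be the union of these choices. Then $\omega:I\to\Bbbk$ is bijective, and distinct $i,j\in I$ satisfy $F(\omega(i),\omega(j))=0$ exactly when $i=j^\pm$.

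Call $i$ *odd* if $i^*\in\{i^+,i^-\}$, and *even* otherwise. Call $i$ *long* if $i^*=i$. Long vertices are even, and no two are adjacent. Put $a_{ii}=2$ and $q_{ii}=0$. For $i=j^\pm$ put
$$a_{ij}=-2^{[i\text{ odd}]+[j\text{ long}]},\qquad q_{ij}(\xi_1,\xi_2)=\pm\big(\xi_1^{-a_{ij}}-\xi_2^{-a_{ji}}\big).$$
For all other pairs put $a_{ij}=0$ and $q_{ij}=1$.

For $z=0$ these are the Cartan matrix and parameters of [BS], with labels shifted by $\frac12$. In general the components have types $A_\infty$, $B_\infty$, $C_\infty$, $A^{(1)}_\ell$, $A^{(2)}_{2\ell}$, $C^{(1)}_\ell$ and $D^{(2)}_\ell$, where $D_2^{(2)}$ means $A_1^{(1)}$ with two odd vertices.

Let $X=\bigoplus_{i\in I}\mathbb Z\varpi_i$, with coordinates $h_i$ and simple roots $\alpha_j=\sum_ia_{ij}\varpi_i$. Define
$$\operatorname{lev}(\lambda)=\sum_{i\text{ odd}}h_i(\lambda)+2\sum_{i\text{ even}}h_i(\lambda).$$
Every simple root has level zero.

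### Kac–Moody actions

Put
$$k^i=\frac1{\xi_1-\xi_2}+[i\text{ odd}]\,\frac1{\xi_1+\xi_2}\,c_1c_2.$$
A *Kac–Moody datum* consists of adjoint pairs $(P_i,Q_i)$ for $i\in I$, even transformations $\xi:P_i\to P_i$ and $\psi:P_iP_j\to P_jP_i$, and odd transformations $c:P_i\to P_i$ for odd $i$. They satisfy the quiver Hecke–Clifford relations of [BS, §5.2], whose right-hand sides are polynomial after simplification:

- **(Q1)** $c^2=-1$ and $c\xi=-\xi c$.
- **(Q2)** On $P_iP_j$, $\ \psi f-f_{21}\psi=\delta_{ij}(k^if-f_{21}k^i)$ for $f=\xi_1,\xi_2,c_1,c_2$, where defined.
- **(Q3)** On $P_iP_j$, $\ \psi^2=q_{ij}(\xi_1,\xi_2)$.
- **(Q4)** On $P_iP_jP_l$, $\ \psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=\delta_{il}\,k^i_{13}\big(q_{ij}(\xi_1,\xi_2)-q_{ij}(\xi_3,\xi_2)\big)$.

We also require, for each object $V$, that $\xi$ is nilpotent on every $P_iV$ and that $P_iV=Q_iV=0$ for almost all $i$.

Define $\sigma_{ij}:P_iQ_j\to Q_jP_i$ from $\psi$ as $\sigma$ was defined from $\tau$. Define $M^i_h$ like $M_h$, using $\sigma_{ii}$ and $\xi$, taking $\delta=0$, and omitting the entries with $s=1$ when $i$ is even.

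The datum is a *Kac–Moody action* if there is a decomposition $\mathcal R=\bigoplus_{\lambda\in X}\mathcal R_\lambda$ such that:

- $P_i\mathcal R_\lambda\subseteq\mathcal R_{\lambda+\alpha_i}$;
- $\sigma_{ij}$ is invertible for $i\ne j$;
- $M^i_{h_i(\lambda)}$ is invertible on $\mathcal R_\lambda$.

These are the axioms (IKM0)–(IKM3) of [BS], together with our finiteness conditions. The action has *level $\kappa$* if all its weights do. Every action is a direct sum of actions of constant level.

An action of either kind is *reduced* if its odd bubbles vanish. These are defined in §8. For $z=0$, and on the Kac–Moody side, this is the odd bubble relation of [BS].

**Theorem 2.1.** *Let $z\in\Bbbk$ and $\kappa\in\mathbb Z$. Passing to generalized eigenspaces, as in §3, gives a bijection between isomorphism classes of Heisenberg data and of Kac–Moody data on $\mathcal R$. Under this bijection:*

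**(a)** *Heisenberg actions of central charge $\kappa$ correspond exactly to Kac–Moody actions of level $\kappa$. The weight decomposition is unique.*

**(b)** *Reduced actions correspond exactly to reduced actions.*

**(c)** *For reduced actions, the leftward cups are related by formula (8.1).*

The bijection of data is essentially [KKT]. We reprove it in order to fix conventions and include $q^2=-1$. Parts (a)–(c) are the new content. They contain [BS, Theorem 6.11], since its remaining axiom (IKM4) is immediate from (IH4).

## 3. The bijection of data

The PBW theorem says that $H_n$ is a free left $D_n$-module on the elements $\tau_v$, $v\in S_n$ ([BK, Theorem 2.2], [Kl, §14.2]). The case of generic $q$ implies it for every $z\neq0$, because the PBW monomials span the algebra defined over $\mathbb Z[z]$.

### Intertwiners

We use the intertwiners of [N, JN]. Put
$$k=A(x_1,x_2)+A(x_1,\iota x_2)c_1c_2.$$
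The defining relations say that
$$\tau f-f_{21}\tau=kf-f_{21}k\in D_2\tag{3.1}$$
for $f=x_1,x_2,c_1,c_2$. Both sides are twisted derivations in $f$, so (3.1) holds for all $f\in D_2$. In particular, symmetric polynomials in the $w_r=w(x_r)$ are central in $H_n$.

A superscript $\circ$ will mean that $\prod_{r\ne s}(w_r-w_s)$ has been inverted. Put $\phi=\tau-k\in H_2^\circ$. Direct calculation gives $k+k_{21}=z$ and
$$k_{21}k=\begin{cases}-(x_1-x_2)^{-2}-(x_1+x_2)^{-2}&z=0,\\-z^2x_1x_2\big((x_1-x_2)^{-2}+(x_1x_2-1)^{-2}\big)&z\ne0.\end{cases}$$
Hence
$$\phi f=f_{21}\phi,\qquad \phi^2=p:=1+k_{21}k=\frac{F(w_1,w_2)}{(w_1-w_2)^2}.\tag{3.2}$$

The $\phi_r$ satisfy the braid relations. Indeed, the products $\phi_v$ along fixed reduced words form a $D_3^\circ$-basis of $H_3^\circ$. The element $\phi_1\phi_2\phi_1-\phi_2\phi_1\phi_2$ involves only $v\ne(1\,3)$, yet it intertwines each $w_r$ with $w_{4-r}$. So it is zero.

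Substituting $\tau=\phi+k$, and using only (3.2) and this braid relation, gives
$$\begin{aligned}\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2={}&(k_{13}k_{21}+k_{12}k_{23}-k_{23}k_{13})\phi_1+(k_{12}k_{13}-k_{13}k_{32}-k_{23}k_{12})\phi_2\\&+k_{13}(p_{12}-p_{23})+k_{12}k_{23}k_{12}-k_{23}k_{12}k_{23}.\end{aligned}\tag{3.3}$$
The coefficients of $\phi_1$, $\phi_2$ and $1$ therefore vanish. Also, taking the components along $1$ and $\phi_2$ in $\tau_2\tau_1\tau_2=\tau_1\tau_2\tau_1$ gives
$$\tau_2k_{12}\tau_2=k_{12}\tau_2k_{12}+p_{12}k_{13}.\tag{3.4}$$

### Completions

Let $\hat H_n$ and $\hat D_n$ be the completions with respect to the ideals of finite codimension. They are obtained by completing the central subalgebra $\Bbbk[w_1,\dots,w_n]^{S_n}$, so the formulas above persist. The ring of functions in $\hat D_n$ is the product of the completed local rings of $Y^n$. Let
$$\pi:\hat H_2^\circ=\hat D_2^\circ\oplus\hat D_2^\circ\phi\longrightarrow\hat D_2^\circ$$
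be the projection. It is a $\hat D_2$-bimodule map with $\pi(\tau)=k$.

Write $e_y\in\hat D$ for the idempotent of $y\in Y$. For $i\in I$, choose $y_i\in Y$ with $w(y_i)=\omega(i)$. These points represent the $\iota$-orbits. Since $F(w,w)$ vanishes exactly at the branch points of $w$, we have $\iota y_i=y_i$ exactly when $i$ is odd. Put $e_i=e_{y_i}$, $e_{ij}=e_i\otimes e_j$ and $e=\sum_ie_i$.

A formal coordinate on the $w$-line at $\omega(i)$ is $t_i^2$ if $i$ is long, and $t_i$ otherwise. For even $i$, let $\xi_i$ be this coordinate pulled back to $Y$ at $y_i$. For odd $i$, let $\xi_i$ be a square root of the pullback, so that $\iota\xi_i=-\xi_i$. Then $e_i\hat De_i$ is generated by $\Bbbk[[\xi_i]]$ and $C_i$, where $C_i=C$ for odd $i$ and $C_i=\Bbbk$ for even $i$. At $(y_i,y_j)$ we call the two coordinates $\xi_1,\xi_2$.

Put $p^{ij}=q_{ij}(\xi_1,\xi_2)$ for $i\ne j$, and
$$p^{ii}=-(k^i)^2=-(\xi_1-\xi_2)^{-2}-[i\text{ odd}](\xi_1+\xi_2)^{-2}.$$

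**Lemma 3.1.** *At $(y_i,y_j)$ we have $p=\upsilon_{ij}p^{ij}$ for a unit $\upsilon_{ij}\in\Bbbk[[\xi_1,\xi_2]]$. In particular, $p(u,y_j)$ has order $-a_{ij}$ at $u=y_i$.*

*Proof.* The function $w_1-w_2$ is a unit if $i\ne j$. If $i=j$, it is a unit times $\xi_1-\xi_2$ for even $i$, and a unit times $\xi_1^2-\xi_2^2$ for odd $i$. The function $F$ is a unit unless $i=j^\pm$ or $i=j$ is odd.

In these two cases we may assume, by symmetry, that $j$ is not long. Then $\omega(j^+)\ne\omega(j^-)$, so exactly one factor of $F$ in (2.1) vanishes. Express this factor in the coordinate on the $w$-line at $\omega(i)$, using the identities for $t$ in (2.1).

If $i=j^\pm$, the factor is a unit times $t_i^n-t_j^n$, where $n=2$ for long $i$ and $n=1$ otherwise. This difference is $\pm q_{ij}$. If $i=j$ is odd, the factor is a unit times $\xi_1^2+\xi_2^2$, while $p^{ii}=-2(\xi_1^2+\xi_2^2)/(\xi_1^2-\xi_2^2)^2$.

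For the last assertion, set $\xi_2=0$. ∎

Let $d_i(\xi)$ be the restriction of $(\xi_1-\xi_2)A$ to the diagonal at $(y_i,y_i)$. Explicitly, $d_i=d\xi_i/dx$ if $z=0$, and $d_i=-zx\,d\xi_i/dx$ otherwise. Comparing double poles gives $\upsilon_{ii}(\xi,\xi)=d_i(\xi)^2$.

Let $g_{ii}$ be the square root of $\upsilon_{ii}^{-1}$ with $g_{ii}(\xi,\xi)=d_i(\xi)^{-1}$. It is symmetric. Order $I$ totally, and put $g_{ij}=\upsilon_{ij}^{-1}$ for $i<j$ and $g_{ij}=1$ for $i>j$. Each $g_{ij}$ is an even function of any variable of odd colour, and
$$p\,g_{ij}(\xi_1,\xi_2)\,g_{ji}(\xi_2,\xi_1)=p^{ij}.$$
Any units with these properties serve equally well. Set
$$g=\sum g_{ij}e_{ij},\qquad \mathsf k=\sum k^ie_{ii},\qquad \psi=\phi g+\mathsf k.$$

**Proposition 3.2.** *We have $\psi-\tau g\in\hat D_2$, so $\psi\in\hat H_2$. The elements $\xi_i$, $ce_i$ (for odd $i$) and $\psi$ satisfy (Q1)–(Q4). The products $\psi_v$ along fixed reduced words form a basis of $e^{\otimes n}\hat H_ne^{\otimes n}$ over $e^{\otimes n}\hat D_ne^{\otimes n}$.*

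*Proof.* We have $\psi-\tau g=\mathsf k-kg$, and $ke_{ij}$ has no pole if $i\ne j$. For $i=j$, the function $r=(\xi_1-\xi_2)^{-1}-Ag_{ii}$ is regular by the choice of $g_{ii}$. For even $i$, the Clifford term of $ke_{ii}$ is also regular. For odd $i$,
$$k^i-kg_{ii}=r(\xi_1,\xi_2)+r(\xi_1,-\xi_2)c_1c_2.$$
This proves the first assertion. The basis assertion follows from the PBW theorem by triangularity.

Put $\varphi=\phi g$. As $g$ is central in $e^{\otimes2}\hat D_2e^{\otimes2}$, we have $\varphi f=f_{21}\varphi$ for $f$ in that algebra, and $\varphi^2=\sum p^{ij}e_{ij}$. Both triple braid products of $\varphi$ equal $\phi_1\phi_2\phi_1g_{12}g_{13}g_{23}$. Since $\mathsf k_{21}=-\mathsf k$, relations (Q1)–(Q3) follow.

For (Q4), use the expansion (3.3) with $\psi,\varphi,\mathsf k,\varphi^2$ in place of $\tau,\phi,k,p$. Unless all three colours agree, only the term $k_{13}(p_{12}-p_{23})$ survives, and it gives (Q4).

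If all colours equal an odd $i$, the coefficients are those of (3.3) for $z=0$, except that $p$ is replaced by $p-1$. So they vanish. If all colours equal an even $i$, they vanish because $k^i_{13}(k^i_{12}+k^i_{23})=k^i_{12}k^i_{23}$. ∎

### The two constructions

Take a Heisenberg datum. By Hom-finiteness, the action of $H_n$ on $P^n$ extends to $\hat H_n$. For $b\in\hat D$, let $b^\vee=Q\epsilon\circ QbQ\circ\eta Q$ be its mate, so that $\epsilon\circ Pb^\vee=\epsilon\circ bQ$. The images $P_y,Q_y$ of $e_y,e_y^\vee$ form adjoint pairs, and almost all of them vanish on a given object. By Proposition 3.2, the pairs $(P_i,Q_i)=(P_{y_i},Q_{y_i})$ form a Kac–Moody datum.

Conversely, take a Kac–Moody datum. Fix an $S_n$-orbit in $I^n$, with idempotent $e'$, and let $R$ be the superalgebra on these words presented by (Q1)–(Q4) and the interchange law. The relations show that the $\psi_v$ span $R$ over the subalgebra generated by the idempotents, the $\xi_r$ and the $c_r$. They also show that symmetric polynomials in the $\xi_r^2$ are central.

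By Proposition 3.2, $R\to e'\hat H_ne'$ is an isomorphism modulo each power of the ideal generated by such polynomials without constant term. Since the $\xi_r$ act nilpotently, the datum extends uniquely to compatible continuous actions of all the algebras $e^{\otimes n}\hat H_ne^{\otimes n}$.

Put $P_{y_i}=P_i$. For even $i$, put $P_{\iota y_i}=\Pi P_i$, and let $c$ act between these two functors by the canonical odd isomorphism and the negative of its inverse. Every idempotent $e_{\mathbf y}$, $\mathbf y\in Y^n$, is conjugate by a product of the $c_r$ to one indexed by $I^n$. Transport along these conjugations gives compatible actions of $\hat H_n$ on $P^n$, where $P=\bigoplus_yP_y$. This sum is finite on each object, and the sum of the right adjoints is right adjoint to it.

The two constructions are mutually inverse up to isomorphism.

## 4. Inversion relations as lattice conditions

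For a nonempty set $S\subseteq\Bbbk$, put
$$\mathcal O_S=\prod_{y\in S}\Bbbk[[u-y]],\qquad \mathbb A_S=\Bbbk(u)\otimes_{\Bbbk[u]}\mathcal O_S.$$
Let $G^S_\kappa$ be the space of rational functions of degree less than $-\kappa$ whose finite poles lie in $S$. Partial fractions give $\mathbb A_S=\mathcal O_S\oplus G_0^S$. We use two cases.

- **Global:** $S=Y$. We omit the index $S$.
- **Local:** $S=\{0\}$ and $u=\xi_i$. We write $\mathcal O_i$, $\mathbb A_i$ and $G^i_h=\xi_i^{-h-1}\Bbbk[\xi_i^{-1}]$.

Let $K=\mathbb A\oplus\mathbb Ac$ be the localization of $\hat D=\mathcal O\oplus\mathcal Oc$, with $x$ renamed $u$. Writing functions on the left identifies $K$ with $\mathbb A\otimes C$ as a superspace.

Fix a Heisenberg datum, with no inversion relation assumed. For objects $U,V$ put
$$\mathsf M=\operatorname{Hom}(U,PQV),\quad \mathsf N=\operatorname{Hom}(PU,PV),\quad \mathsf E=\operatorname{Hom}(U,V),\quad W=C\otimes\mathsf E,\quad W_i=C_i\otimes\mathsf E.$$
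The spaces $\mathsf N$, $K\otimes\mathsf E=\mathbb A\otimes W$ and $\mathsf M$ are $\hat D$-bimodules. On the first we use composition, and on the second multiplication with the Koszul sign. On $\mathsf M$ we put
$$bm=b_{QV}\circ m,\qquad mb=(-1)^{|b||m|}Pb_V^\vee\circ m.$$
The map $\operatorname{ev}:\hat D\otimes\mathsf E\to\mathsf N$, $b\otimes f\mapsto b_V\circ Pf$, is a bimodule map.

### Partial traces

For $m\in\mathsf M$ and $h\in\hat H_{n+1}$, define
$$\operatorname{tr}_m(h)=P^n\epsilon_V\circ h_{QV}\circ P^nm:P^nU\to P^nV.$$
Supernaturality gives $\operatorname{tr}_m(1\otimes h)=P\operatorname{tr}_m(h)$. For $a,a'\in\hat H_n$ and $b\in\hat D$, it also gives
$$\begin{gathered}\operatorname{tr}_m\big((a\otimes1)h(a'\otimes1)\big)=(-1)^{|a'||m|}a_V\circ\operatorname{tr}_m(h)\circ a'_U,\\ \operatorname{tr}_m(hb_{n+1})=\operatorname{tr}_{bm}(h),\qquad \operatorname{tr}_m(b_{n+1}h)=(-1)^{|b|(|h|+|m|)}\operatorname{tr}_{mb}(h).\end{gathered}\tag{4.1}$$
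Under the adjunction $\operatorname{Hom}(U,QPV)\cong\mathsf N$, the zigzag identity gives
$$\sigma_V\circ m\longleftrightarrow\operatorname{tr}_m(\tau),\qquad Qb_V\circ\eta_V\circ f\longleftrightarrow\operatorname{ev}(b\otimes f).\tag{4.2}$$

We also use a trace that keeps the first strand formal:
$$\operatorname{tr}'_m(a\otimes h)=a\otimes\operatorname{tr}_m(h)\in K\otimes\operatorname{Hom}(P^nU,P^nV).$$
It extends to completions, and to expressions with denominators $w_1-w_r$. Indeed, $\operatorname{tr}_m$ factors through a finite-dimensional quotient $\bar H$ of $H_{n+1}$, and these denominators are invertible in $\Bbbk(u)\otimes\bar H$.

### The lattice

Define the bimodule
$$\mathsf T=\big(\mathsf N\oplus(K\otimes\mathsf E)\big)\big/\{(\operatorname{ev}f,f):f\in\hat D\otimes\mathsf E\}.$$
For $h\in\hat H_2$ put $\langle m,h\rangle=[\operatorname{tr}_mh,\operatorname{tr}'_m\pi(h)]\in\mathsf T$. This is zero for $h\in\hat D_2$. For even $h$ and $b\in\hat D$, (4.1) gives
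$$\begin{aligned}b\langle m,h\rangle&=\langle m,b_1h\rangle,&\langle bm,h\rangle&=\langle m,hb_2\rangle,\\ \langle m,h\rangle b&=(-1)^{|b||m|}\langle m,hb_1\rangle,&\langle mb,h\rangle&=(-1)^{|b||m|}\langle m,b_2h\rangle.\end{aligned}\tag{4.3}$$
Define
$$\Theta:\mathsf M\to\mathsf T,\ \ m\mapsto\langle m,\tau\rangle,\qquad J:K\otimes\mathsf E\to\mathsf T,\ \ f\mapsto[0,f].$$
Both are bimodule maps; for $\Theta$ this follows from (3.1) and (4.3). The *lattice* is the graded sub-bimodule
$$\Lambda(U,V)=J^{-1}(\Theta\mathsf M)=\{f-\operatorname{tr}'_mk:\ m\in\mathsf M,\ f\in\hat D\otimes\mathsf E,\ \operatorname{tr}_m\tau=\operatorname{ev}f\}.\tag{4.4}$$
It is natural in both objects. For $a:V\to V'$ and $b:U'\to U$, replacing $m$ by $PQa\circ m\circ b$ shows that
$$(1\otimes a)\Lambda(U,V)(1\otimes b)\subseteq\Lambda(U',V').\tag{4.5}$$
Put $\Lambda_i=e_i\Lambda e_i\subseteq\mathbb A_i\otimes W_i$.

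Call $V$ *regular* if the bimodules $\ker\Theta$ and $\mathsf T/(\operatorname{im}\Theta+\operatorname{im}J)$ vanish for all $U$. Call $V$ *$(i,j)$-regular* if their $e_i(-)e_j$ components vanish for all $U$.

These bimodules are subquotients of $\mathsf M$ and $\mathsf N$, so they are finite sums of their $e_y(-)e_{y'}$ components. Multiplication by $c$ identifies each component with one indexed by $I^2$. Therefore
$$V\text{ is regular}\iff V\text{ is }(i,j)\text{-regular for all }i,j\in I.\tag{4.6}$$

**Proposition 4.1.**

1. *$M_\kappa$ is invertible at $V$ if and only if $V$ is regular and $\mathbb A\otimes W=\Lambda\oplus(G_\kappa\otimes W)$ for all $U$.*
2. *For $i\ne j$, $\sigma_{ij}$ is invertible at $V$ if and only if $V$ is $(i,j)$-regular.*
3. *$M^i_h$ is invertible at $V$ if and only if $V$ is $(i,i)$-regular and $\mathbb A_i\otimes W_i=\Lambda_i\oplus(G_h^i\otimes W_i)$ for all $U$.*

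*Proof.* (1) The stated condition says that
$$(\Theta,J):\mathsf M\oplus(G_\kappa\otimes W)\to\mathsf T\tag{4.7}$$
is bijective for all $U$. Identify $\mathsf T$ with $\mathsf N\oplus(G_0\otimes W)$. The element $\operatorname{tr}'_mk$ lies in $G_0\otimes W$, and its expansion at infinity is
$$(-z)^\delta\sum_{r\ge0}u^{-r-1}\big(1\otimes\operatorname{tr}_m(x^{r+\delta})+c\otimes\operatorname{tr}_m(cx^{r+\delta})\big),\tag{4.8}$$
where the prefactor is $1$ if $z=0$. Thus $\Theta(m)=(\operatorname{tr}_m\tau,\operatorname{tr}'_mk)$. The map $J$ is the inclusion on $G_0\otimes W$ and is $-\operatorname{ev}$ on $\mathcal O\otimes W$.

If $\kappa\le0$, then $G_\kappa=G_0\oplus\bigoplus_{0\le r<-\kappa}\Bbbk u^r$. Cancelling $G_0\otimes W$ in (4.7) leaves the map $(m,f)\mapsto\operatorname{tr}_m\tau-\operatorname{ev}f$.

If $\kappa\ge0$, cancelling $G_\kappa\otimes W$ leaves the map that sends $m$ to $\operatorname{tr}_m\tau$ and the first $\kappa$ coefficients of (4.8).

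By (4.2), the remaining map is in both cases $\operatorname{Hom}(U,(M_\kappa)_V)$, up to nonzero scalars on homogeneous summands. Now apply Yoneda's lemma.

(2), (3) The functions in $\hat D_2$ act on $\mathsf M$ by the continuous extension of $(a\otimes b)\star m=bma$. By (3.1) and (4.3),
$$\langle m,\tau f\rangle=\Theta(f\star m)$$
for polynomial functions $f$. Choose a nonzero polynomial $r$ that kills $\mathsf M$ on both sides. Both sides of the identity vanish on multiples of $r(x_1)$ and of $r(x_2)$, so it holds for all functions in $\hat D_2$.

For $m\in e_i\mathsf Me_j=\operatorname{Hom}(U,P_iQ_jV)$, Proposition 3.2 now gives
$$\Theta_{ij}(m):=\big[\operatorname{tr}_m(\psi e_{ji}),\ \delta_{ij}\operatorname{tr}'_mk^i\big]=\Theta(g_{ji}\star m).\tag{4.9}$$
Since $g_{ji}$ is a unit, $\Theta_{ij}$ differs from the $(i,j)$ component of $\Theta$ by an automorphism of its source. Under adjunction, $\operatorname{tr}_m(\psi e_{ji})$ corresponds to $\sigma_{ij}\circ m$.

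For $i\ne j$ we have $e_iKe_j=0$, so $e_i\mathsf Te_j=e_i\mathsf Ne_j$. This proves (2). For $i=j$ we have the finite sum
$$\operatorname{tr}'_mk^i=\sum_{r\ge0}\xi_i^{-r-1}\big(1\otimes\operatorname{tr}_m(\xi_i^r)+[i\text{ odd}]\,c\otimes\operatorname{tr}_m(c\xi_i^r)\big).$$
So the proof of (1) applies to $\Theta_{ii}$ in the local case, and gives (3). ∎

## 5. A factorization lemma

This section treats the global and local cases together. Fix $S$, an object $V$, and $C'\in\{\Bbbk,C\}$. Put $W(U)=C'\otimes\operatorname{Hom}(U,V)$, and regard $\mathbb A_S$ as central.

Suppose given graded $\mathcal O_S$-submodules $L(U)\subseteq\mathbb A_S\otimes W(U)$. Assume that the family is stable under right multiplication by $C'\otimes\operatorname{Hom}(U',U)$ and under left multiplication by $1\otimes\operatorname{End}(V)$. Consider the condition
$$\mathbb A_S\otimes W(U)=L(U)\oplus\big(G_\kappa^S\otimes W(U)\big)\quad\text{for all }U.\tag{5.1}$$

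If it holds, there is a unique $\beta\in L(V)$ with
$$\beta\equiv(u-y)^{-\kappa}\otimes1\pmod{G_\kappa^S\otimes W(V)},\tag{5.2}$$
where $y$ is any point of $S$. We call $\beta$ the *bubble series*. It is even, by uniqueness.

For $a\in\operatorname{End}(V)$, the element $(1\otimes a)\beta-\beta(1\otimes a)$ lies in both summands of (5.1), so it is zero. Hence
$$\beta\in\Bbbk(u)\otimes B,\qquad B=(C'\otimes Z)_{\bar0},$$
where $Z$ is the supercenter of $\operatorname{End}(V)$.

Suppose $V$ is indecomposable. Then $Z_{\bar0}$ is local and $Z_{\bar1}$ generates a nilpotent ideal. So $B$ is a finite-dimensional local algebra with residue field $\Bbbk$. A bar will denote reduction modulo its radical.

**Lemma 5.1.** *For indecomposable $V$, condition (5.1) holds if and only if there is $\gamma\in\mathbb A_S\otimes B$ such that*
$$\bar\gamma\in\mathbb A_S^\times,\qquad \sum_{y\in S}\operatorname{ord}_y\bar\gamma=-\kappa,\qquad L(U)=\gamma\big(\mathcal O_S\otimes W(U)\big)\text{ for all }U.$$
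*In that case one may take $\gamma=\beta$.*

*Proof.* Suppose $\gamma$ exists. For a finite-dimensional $B$-module $W'$, consider
$$(\mathcal O_S\oplus G_\kappa^S)\otimes W'\to\mathbb A_S\otimes W',\qquad (f,f')\mapsto\gamma f+f'.$$
This is a natural transformation between exact functors of $W'$. So it suffices to prove that it is bijective for $W'=\Bbbk$. Put $r=\prod_y(u-y)^{\operatorname{ord}_y\bar\gamma}$. Then $\bar\gamma\mathcal O_S=r\mathcal O_S$ and $G^S_\kappa=rG^S_0$, so this case follows from partial fractions.

Conversely, assume (5.1). The function $\bar\beta$ has degree $-\kappa$, so $\beta$ is a unit in $\Bbbk(u)\otimes B$. Put
$$L'=\beta\big(\mathcal O_S\otimes W(U)\big)\subseteq L(U).$$
Clearing the denominators of $\beta^{-1}$ shows that $L'$ contains $r\mathcal O_S\otimes W(U)$ for some nonzero polynomial $r$. Since $\mathcal O_S=r\mathcal O_S+\Bbbk[u]$, every element of $L(U)$ is congruent modulo $L'$ to a rational element whose finite poles lie in $S$.

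If this element has degree $d\ge-\kappa$ and leading coefficient $v$, subtracting $u^{d+\kappa}\beta v$ lowers its degree. Eventually we reach $L(U)\cap(G^S_\kappa\otimes W(U))=0$. Hence $L(U)=L'$.

It remains to show that $\bar\beta$ has no zero $y\in\Bbbk\setminus S$. Suppose it has one, and choose $0\ne v\in W(V)$ killed by the radical of $B$. Then $(u-y)^{-1}\beta v=(u-y)^{-1}\bar\beta v$ is a nonzero element of both summands of (5.1). This is a contradiction, so $\sum_{y\in S}\operatorname{ord}_y\bar\beta=\deg\bar\beta=-\kappa$. ∎

## 6. The bubble slide

Take a Heisenberg action of central charge $\kappa$. By Proposition 4.1, every object $V$ has a bubble series $\beta_V\in\Lambda(V,V)$. By (4.5) and (5.1),
$$(1\otimes a)\beta_U=\beta_V(1\otimes a)\qquad\text{for all }a:U\to V.\tag{6.1}$$
We write $P$ also for the map $1\otimes P:K\otimes\operatorname{End}(V)\to K\otimes\operatorname{End}(PV)$.

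**Proposition 6.1.** $\ \beta_{PV}=p(u,x_V)\,P\beta_V$.

*Proof.* Put $E=\operatorname{End}(V)$. By (4.4), there are even $m$ and $f$ with
$$\beta_V=f-\operatorname{tr}'_mk,\qquad \operatorname{tr}_m\tau=\operatorname{ev}f.$$
The element $f$ is rational and has no finite poles, so $f\in D\otimes E$. Let $f_1,f_2\in D_2\otimes E$ be its copies on the two strands.

The algebra $H_2\otimes E$ acts on $P^2V$. We map $D_2^\circ\otimes E$ to $K\otimes\operatorname{End}(PV)$ by letting the second strand and $E$ act on $PV$.

Put $m'=P\sigma_V\circ\tau_{QV}\circ Pm:PV\to PQPV$. Since $\epsilon_{PV}\circ P\sigma_V=P\epsilon_V\circ\tau_{QV}$, we have
$$\operatorname{tr}_{m'}(h)=\operatorname{tr}_m\big(\tau_{n+1}(h\otimes1)\tau_{n+1}\big)\qquad(h\in H_{n+1}).$$
The braid relation, (3.4) and (4.1) therefore give
$$\operatorname{tr}_{m'}\tau=\tau f_2\tau,\qquad \operatorname{tr}'_{m'}k=kf_2k+p\,P(\operatorname{tr}'_mk).\tag{6.2}$$

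By (3.1), in $H_2\otimes E$ we can write
$$\tau f_2\tau=\sum_la^{(l)}_2\,\tau\,b^{(l)}_2+R,$$
where $R\in D_2\otimes E$, and $a^{(l)}\in D$ and $b^{(l)}\in D\otimes E$ have equal parity. Applying $\pi$ gives
$$kf_2k+pf_1=\sum_la^{(l)}_2kb^{(l)}_2+R.\tag{6.3}$$
Put $m''=\sum_lPQ(a^{(l)}_V)\circ P\eta_V\circ\operatorname{ev}(b^{(l)})$. The zigzag identity gives
$$\operatorname{tr}_{m''}\tau=\sum_la^{(l)}_2\tau b^{(l)}_2,\qquad \operatorname{tr}'_{m''}k=\sum_la^{(l)}_2kb^{(l)}_2.$$
No signs occur, because $\tau$ and $k$ are even.

Thus $\operatorname{tr}_{m'-m''}\tau=\operatorname{ev}R$, where $R$ is viewed in $D\otimes\operatorname{End}(PV)$. By (4.4), (6.2) and (6.3), the lattice $\Lambda(PV,PV)$ contains
$$R-\operatorname{tr}'_{m'-m''}k=pf_1-p\,P(\operatorname{tr}'_mk)=p(u,x_V)\,P\beta_V.$$
Since $p(u,x_V)\in1+G_0\otimes\operatorname{End}(PV)$, this element satisfies (5.2). So it equals $\beta_{PV}$. ∎

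## 7. Proof of Theorem 2.1(a)

### From Heisenberg to Kac–Moody

Assume $M_\kappa$ is invertible. By Proposition 4.1 and (4.6), every object is $(i,j)$-regular for all $i,j$. In particular, $\sigma_{ij}$ is invertible for $i\ne j$.

Let $V$ be indecomposable, and put $h_y(V)=-\operatorname{ord}_y\bar\beta_V$. Lemma 5.1 gives
$$\Lambda=\beta_V(\mathcal O\otimes W),\qquad \sum_{y\in Y}h_y(V)=\kappa.$$
Let $\xi$ be any formal coordinate at $y$. Apply the other direction of Lemma 5.1 to $e_y\Lambda$, with $S=\{0\}$, $u=\xi$ and $C'=C$. It shows that $e_y\Lambda$ is complementary to
$$\xi^{-h_y(V)-1}\Bbbk[\xi^{-1}]\otimes C\otimes\mathsf E.$$

Suppose $y\ne\iota y$. Then right multiplication by $e_y$ is the projection onto the terms without $c$, and it preserves both summands. So $e_y\Lambda e_y$ is complementary to $\xi^{-h_y(V)-1}\Bbbk[\xi^{-1}]\otimes\mathsf E$. Conjugating by $c$ gives the same statement at $\iota y$, with coordinate $\iota\xi$ and the same integer $h_y(V)$. A subspace cannot have two strictly nested complements, so $h_{\iota y}(V)=h_y(V)$.

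It follows that $\lambda(V)=\sum_ih_{y_i}(V)\varpi_i$ has level $\kappa$. By Proposition 4.1(3), $M_h^i$ is invertible at $V$ for $h=h_i(\lambda(V))$, and for no other $h$.

Let $\mathcal R_\lambda$ consist of the objects all of whose indecomposable summands have weight $\lambda$. By the previous paragraph, this is the only possible weight decomposition.

Write $\beta=\beta^0+\beta^1$ according to the power of $c$. By (6.1), the coefficients of $\beta^0$ are natural endomorphisms of the identity functor. On an indecomposable object $V$, each has a single eigenvalue, namely the corresponding coefficient of $\bar\beta_V$. So a nonzero morphism between indecomposables $U,V$ forces $\bar\beta_U=\bar\beta_V$. Hence $\mathcal R=\bigoplus_\lambda\mathcal R_\lambda$.

Finally, let $V'$ be an indecomposable summand of $P_jV$. On $P_jV$, the endomorphism $x_V-y_j$ and the coefficients of $P\beta^0_V-\bar\beta_V$ are commuting nilpotents. Proposition 6.1 and (6.1) give
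$$\bar\beta_{V'}=p(u,y_j)\bar\beta_V.$$
By Lemma 3.1, $\lambda(V')=\lambda(V)+\alpha_j$. Thus we have a Kac–Moody action of level $\kappa$.

### From Kac–Moody to Heisenberg

Assume the Kac–Moody datum is an action of level $\kappa$. Let $V\in\mathcal R_\lambda$ be indecomposable. By Proposition 4.1(2), (3) and (4.6), $V$ is regular. By Lemma 5.1, its local bubble series $\beta_i=\beta_{i,V}$ satisfy
$$\Lambda_i=\beta_i(\mathcal O_i\otimes W_i),\qquad \operatorname{ord}\bar\beta_i=-h_i(\lambda).$$

For odd $i$ we have $e_i\Lambda=\Lambda_i$. For even $i$, the bimodule structure gives
$$e_i\Lambda=\Lambda_i\oplus\Lambda_ic,\qquad e_{\iota y_i}\Lambda=c\,e_i\Lambda.$$
Put $\gamma_{y_i}=\beta_i$, and for even $i$ put $\gamma_{\iota y_i}=\iota\beta_i$. Then $e_y\Lambda=\gamma_y(e_y\mathcal O\otimes W)$ for every $y$ and every $U$.

Choose a finite $\iota$-stable set $S\subset Y$ containing the eigenvalues of $x$ on $PV$ and $PQV$, and all $y_i$ with $h_i(\lambda)\ne0$. Put $e'=1-\sum_{y\in S}e_y$. Then $e'\mathsf M=e'\mathsf N=0$, so $e'\Lambda=e'\mathcal O\otimes W$. Therefore $\gamma=e'+\sum_{y\in S}\gamma_y$ satisfies
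$$\Lambda=\gamma(\mathcal O\otimes W),\qquad \sum_y\operatorname{ord}_y\bar\gamma=-\operatorname{lev}(\lambda)=-\kappa.$$
By Lemma 5.1 and Proposition 4.1(1), $M_\kappa$ is invertible at $V$. By additivity, it is invertible at every object. ∎

## 8. Odd bubbles and leftward cups

For a Heisenberg action, define the *odd bubble* to be the coefficient of $u^{-\kappa-1}$ in the expansion of $\beta^1$ at infinity. If $z\ne0$, there is a second odd bubble, namely $\beta^1(0)$. Define the *leftward cup* $\eta'_V:V\to PQV$ by
$$\Theta(\eta'_V)=-J(\beta_V).$$
Equivalently, $\beta_V=f-\operatorname{tr}'_{\eta'}k$ and $\operatorname{tr}_{\eta'}\tau=\operatorname{ev}f$, where $f$ is the polynomial part of $\beta_V$.

For a Kac–Moody action, use $\beta_i$ and $\Theta_{ii}$ in the same way. This defines cups $\eta'_i$, and one odd bubble for each odd $i$.

### Agreement with [BS]

Let $z=0$. We use (4.2) and (4.8).

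If $\kappa>0$, then $f=0$. So $\sigma\circ\eta'=0$, and $\operatorname{tr}_{\eta'}(c^sx^r)=-\delta_{r,\kappa-1}\delta_{s,0}$ for $0\le r<\kappa$. Thus $\eta'$ is the entry of $-M_\kappa^{-1}$ indexed by $(\kappa-1,0)$, which is the leftward cup of [BS]. Their odd bubble is $\operatorname{tr}_{\eta'}(x^\kappa c)$, which is ours up to sign.

If $\kappa\le0$, write $f=u^{-\kappa}+f'$. Then
$$\operatorname{ev}(u^{-\kappa})=\operatorname{tr}_{\eta'}\tau-\operatorname{ev}f',\qquad \operatorname{ev}(cu^{-\kappa})=\operatorname{tr}_{c\eta'}\tau-\operatorname{ev}(cf').$$
The first equation says that $\eta'$ is the first component of $M_\kappa^{-1}\circ Qx^{-\kappa}\circ\eta$, again as in [BS]. The second computes $M_\kappa^{-1}\circ Q(cx^{-\kappa})\circ\eta$. For $\kappa<0$, their odd bubble is its component indexed by $(-\kappa-1,0)$. For $\kappa=0$, it is $\epsilon\circ c\eta'=\operatorname{tr}_{\eta'}(c)$. Both agree with ours up to sign.

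The same calculation applies to $M_h^i$. The Kac–Moody odd bubbles of [BS] are nonzero multiples of ours. Their leftward cups are $-\eta_i'$ for even $i$, and $-\sqrt2\,\eta_i'$ for odd $i$.

### Proof of Theorem 2.1(b)

Let $V$ be indecomposable. In the bimodule $K\otimes\operatorname{End}(V)$,
$$u\beta-\beta u=(u-\iota u)\beta^1\in\Lambda(V,V).$$
If the odd bubbles vanish, this element also lies in $G_\kappa\otimes W$, so it is zero. Hence the odd bubbles vanish at $V$ exactly when $\beta^1=0$.

Call a lattice *split* if it is stable under projection onto the terms without $c$. If $\beta^1=0$, then $\Lambda$ is split by Lemma 5.1. If $\Lambda$ is split, then $\beta^1\in\Lambda\cap(G_\kappa\otimes W)=0$. So the Heisenberg odd bubbles vanish exactly when $\Lambda$ is split. By the same argument, the odd bubble of an odd colour $i$ vanishes exactly when $\Lambda_i$ is split.

Now $\Lambda$ is split exactly when every $e_y\Lambda$ is split, since outside a finite set of points it agrees with $\mathcal O\otimes W$. For $y\ne\iota y$ the condition is automatic, because the projection is right multiplication by $e_y$. The remaining points are the $y_i$ with $i$ odd, and there $e_i\Lambda=\Lambda_i$. ∎

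### Statement and proof of Theorem 2.1(c)

**Proposition 8.1.** *Suppose the action is reduced and $V\in\mathcal R_\lambda$ is indecomposable. Let $Z$ be the supercenter of $\operatorname{End}(V)$, and expand $\beta_V\in\Bbbk(u)\otimes Z_{\bar0}$ in the coordinate $\xi=\xi_i$.*

*Then $\beta_{i,V}$ is the unique element of $\xi^{-h_i(\lambda)}(1+\xi^{-1}Z_{\bar0}[\xi^{-1}])$ such that $\beta_{i,V}/\beta_V\in Z_{\bar0}[[\xi]]$. Moreover,*
$$\eta'_{i,V}=\sum_{r\ge0}(\xi^re_i)_{QV}\circ\eta'_V\circ\zeta_r,\qquad\text{where}\quad\sum_{r\ge0}\zeta_r\xi^r=d_i(\xi)\,\frac{\beta_{i,V}}{\beta_V}.\tag{8.1}$$

*Proof.* By part (b), neither bubble series involves $c$. Both generate $\Lambda_i$, so their quotient lies in $Z_{\bar0}[[\xi]]$. Uniqueness follows from (5.2).

Write $\beta_{i,V}/\beta_V=\sum_r\gamma_r\xi^r$, and put $m=\sum_r(\xi^re_i\eta'_V)\circ\gamma_r$. This sum is finite. The element $\beta_V$ commutes with $\mathcal O$, and $\Theta$ is an injective bimodule map. So $\eta'_V$ and $m$ also commute with $\mathcal O$. In particular, $m\in e_i\mathsf Me_i$. By (4.9),
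$$\Theta(m)=-J(\beta_{i,V})=\Theta(g_{ii}\star\eta'_{i,V}).$$
Hence $\eta'_{i,V}=g_{ii}^{-1}\star m=g_{ii}(\xi,\xi)^{-1}m=d_i(\xi)m$. ∎

This completes the proof of Theorem 2.1.

## 9. Examples

**Nonzero central charge in the quantum case.** Let $H_n^f$ be the cyclotomic Hecke–Clifford superalgebras of [BK, §3], with $f$ of degree $d\ge1$. Let $P$ and $Q$ be induction and restriction on their finite-dimensional right supermodules. Then $H_n$ acts on $P^n$ after applying the automorphism that reverses the strands and sends $\tau_r$ to $z-\tau_{n-r}$.

In the notation of [BK], the cyclotomic Mackey theorem states that
$$H^f_{n+1}=H_n^fT_nH_n^f\oplus\bigoplus_{0\le r<d,\ s=0,1}X_{n+1}^rC_{n+1}^sH_n^f,\qquad H_n^fT_nH_n^f\cong H_n^f\otimes_{H_{n-1}^f}H_n^f.$$
Replacing $T_n$ by $z-T_n$ is a column operation, so this says that $M_{-d}$ is invertible. Thus our quantum definition includes the expected cyclotomic examples.

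**Failure of (IH4).** For $z=0$, tensor the cyclotomic Sergeev superalgebras with an exterior algebra on one odd generator $\vartheta$. Their supermodules still carry a Heisenberg action. Any object whose endomorphism superalgebra has purely even supercenter is killed by $\vartheta$, and so are its images under $P$ and $Q$. These objects do not generate the category, so (IH4) fails. Theorem 2.1 still applies.
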